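\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Square-root cancellation on progressions]{Explicit binary sequences with square-root cancellation on all arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\varepsilon>0$ we give a closed formula for a sequence of signs whose sum over any arithmetic progression with $M$ terms and difference $q$ is $O(M^{1/2+\varepsilon}q^{\varepsilon})$. The estimate persists after multiplication by an arbitrary quadratic phase, and it extends to proper progressions of any fixed rank. It comes from Weyl differencing and from the subspace theorem, applied in large representations of the linear and symplectic groups.
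\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a function on the integers with values $\pm1$. The distribution of $\chi$ in arithmetic progressions, short as well as long, is measured by
\[
W(\chi,N)=\max\ \frac{1}{\sqrt M}\left|\sum_{j=0}^{M-1}\chi(a+qj)\right|,
\]
where the maximum is over all progressions contained in $\{1,\dots,N\}$. Independent random signs satisfy $W(\chi,N)\le c\sqrt{\log N}$ with high probability. The normalization by $\sqrt M$ is the natural one, since K. Roth \cite{Roth} showed that for every $\chi$ some progression in $\{1,\dots,N\}$ with at most $\sqrt N$ terms has a sum of size at least $cN^{1/4}$. Background on these questions can be found in \cite{Matousek}, \cite{MaSa}, \cite{Montgomery}.

Weighted measures of this kind were introduced by C. Dartyge, K. Gyarmati and A. S\'ark\"ozy \cite{DGS1}, who in \cite{DGS2} took up the problem of finding {\it constructive} bounds for them. A sequence of length $N$ as good as a random one can be found by a search which takes time polynomial in $N$. What one wants instead is a formula, from which $\chi(n)$ can be computed in time polynomial in $\log N$, and for which
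\begin{equation}\label{goal}
W(\chi,N)\le cN^{\varepsilon}.
\end{equation}
The classical candidate is the Legendre symbol modulo a prime close to $N$. For this sequence (\ref{goal}) is a well known conjecture, which would imply Vinogradov's conjecture on the least quadratic non-residue. The inequality of D. Burgess \cite{Burgess} gives $N^{3/16+\varepsilon}$. As far as we know, all the unconditional bounds in the literature for explicit sequences are fixed positive powers of $N$.

The problem has an analogue for progressions of higher rank. M.-C. Chang \cite{Chang} obtained a small power saving for character sums over proper progressions with more than $N^{2/5+\varepsilon}$ elements, and A. Bhowmick, A. Gabizon, T. H. L\^e and D. Zuckerman \cite{BGLZ} constructed explicit functions which are nearly balanced on large additively structured sets. These results do not reach square-root cancellation.

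One may also ask for cancellation against oscillating factors. Put $e(t)=e^{2\pi it}$. The Rudin-Shapiro sequence \cite{Rudin} has sums $O(\sqrt N)$ against all linear phases $e(t_1n)$. Random signs have sums $O(\sqrt{N\log N})$ against all quadratic phases $e(t_1n+t_2n^2)$, see \cite[Chapter 6]{Kahane}. Weyl's inequality gives the uniform bound $N^{3/4+\varepsilon}$ for the complex sequence $e(\sqrt2\,n^3)$, and we are not aware of an earlier explicit sequence for which an exponent close to $1/2$ has been proved.

In this paper we reach square-root cancellation in these three problems with a single construction.

\begin{definition}\label{generic}
Let $L\ge8$ and $\Delta=L^{L^3}$. A point of $\R^{2L}$ is called generic if no non-zero polynomial with rational coefficients and degree smaller than $\Delta$ vanishes at it. Given a generic point $(\alpha,\beta)\in[1,2]^L\times[1,2]^L$ with algebraic coordinates, set, for $n\in\Z$,
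\[
\phi(n)=n\sum_{i=1}^{L}\beta_i\lfloor n\alpha_i\rfloor,\qquad \chi(n)=(-1)^{\lfloor2\phi(n)\rfloor}.
\]
\end{definition}

A progression of rank $d$ is a set $A=\{a+q\cdot x:x\in Q\}$, where $a\in\Z$, $q\in\Z^d$ and $Q=\prod_{i=1}^d\{0,\dots,M_i-1\}$. It is {\it proper} if $|A|=|Q|$. We shall prove the next estimate.

\begin{theorem}\label{main}
For every $d\ge1$ there is a computable constant $c_d$ with the following property. Let $0<\varepsilon<1$, let $L\ge c_d\,\varepsilon^{-9}$, and let $\chi$ be as in Definition \ref{generic}. Then, for every proper progression $A$ of rank $d$ and every real polynomial $P$ in $d$ variables of degree at most $2$,
\[
\left|\sum_{x\in Q}\chi(a+q\cdot x)\,e(P(x))\right|\le c\,|A|^{1/2}R^{\varepsilon},\qquad R=1+\max A-\min A.
\]
The constant $c$ depends only on $d$, $\varepsilon$, $\alpha$ and $\beta$.
\end{theorem}

An admissible choice is
\[
\alpha_i=2^{1/\Delta^{i}},\qquad\beta_i=2^{1/\Delta^{L+i}}.
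\]
Indeed, the number $2^{1/\Delta^{2L}}$ has degree $\Delta^{2L}$, and the monomials in $(\alpha,\beta)$ of degree smaller than $\Delta$ are distinct powers of it with exponents smaller than $\Delta^{2L}$. By Liouville's inequality, $O(\log(2+|n|))$ digits of $\alpha$ and $\beta$ suffice to compute $\chi(n)$.

When $d=1$ the theorem reads
\[
\left|\sum_{j=0}^{M-1}\chi(a+qj)\,e(t_1j+t_2j^2)\right|\le c\,M^{1/2+\varepsilon}q^{\varepsilon}.
\]
This contains (\ref{goal}), as well as a quadratic analogue of the Rudin-Shapiro inequality. The bound does not depend on $a$, a property which a random sequence almost surely fails to have. The exponent $1/2$ is sharp by Roth's theorem, and the factor $R^\varepsilon$ cannot be omitted, by van der Waerden's theorem. On the other hand, the sequence depends on $\varepsilon$, and the constant $c$ is ineffective. We also stress that we do not obtain an explicit version of the colourings of J. Beck \cite{Beck} and of J. Matou\v sek and J. Spencer \cite{MS}, which on long progressions do better than random signs.

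The function $\phi$ is a generalized polynomial (see \cite{BL}). One Weyl differencing reduces its exponential sums to counting the points of a symplectic lattice in a cube, as in the work of H. Davenport \cite{Davenport} and F. G\"otze \cite{Gotze} on quadratic forms. The difficulty is that this lattice depends on $q$ and on the arbitrary real coefficients of $P$, so that the subspace theorem does not apply to it. We show that many short lattice vectors would produce an integer matrix of abnormally small rank, a condition in which $q$ and $P$ no longer appear, and we exclude such matrices in Lemma \ref{key}. That lemma uses three known ideas: the canonical exceptional subspace of G. Faltings and G. W\"ustholz \cite{FW}, the application of the subspace theorem to polynomials of high degree in the unknowns, as in \cite{CZ} and \cite{EF}, and the invariance of a canonical subspace under symmetries, as in \cite{ABRS}.

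\section{Auxiliary results and proofs}

The letter $c$ denotes positive constants which may change from line to line. Our arithmetic input is the subspace theorem of W. M. Schmidt, see \cite[Chapter VI]{Schmidt}.

\begin{theorem}[\cite{Schmidt}]\label{subspace}
Let $\Lambda_1,\dots,\Lambda_k$ be linearly independent linear forms in $k\ge2$ variables with algebraic coefficients, and let $\eta>0$. The non-zero $v\in\Z^k$ with $|\Lambda_1(v)\cdots\Lambda_k(v)|\le|v|^{-\eta}$ lie in finitely many proper rational subspaces.
\end{theorem}

We shall also use its standard consequence on simultaneous approximation. If the coordinates of $\alpha\in\R^L$, $L\ge3$, are algebraic and linearly independent over $\mathbb Q$, then
\begin{equation}\label{simult}
\dist(m,\R\alpha)\ge c\,|m|^{-2/L}\qquad(m\in\Z^L,\ m\ne0).
\end{equation}
In fact any exponent larger than $1/(L-1)$ may replace $2/L$.

The next lemma is a form of the Faltings-W\"ustholz theorem \cite{FW}. We deduce it from Theorem \ref{subspace}.

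\begin{lemma}\label{filtered}
Let $V$ be a rational subspace of a Euclidean space $\R^K$, and let
\[
V=F_0\supseteq F_1\supseteq\dots\supseteq F_{J+1}=\{0\}
\]
be subspaces spanned by vectors with algebraic coordinates. Fix $\kappa,\gamma,C>0$, and for every rational subspace $U\subseteq V$ put
\[
w(U)=\kappa\sum_{j\ge1}\dim(U\cap F_j)-\gamma\dim U.
\]
Among the rational subspaces at which $w$ is maximal there is one, $T$, which contains all the others. If $X$ is large enough, then $T$ contains every integer point $v\in V$ such that
\begin{equation}\label{box}
\dist(v,F_{j+1})\le CX^{\kappa j-\gamma}\qquad(0\le j\le J).
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ takes finitely many values, and $w(U+U')+w(U\cap U')\ge w(U)+w(U')$. Hence a sum of maximizers is a maximizer, and $T$ exists. Now pass to $V/T$, with the image of the integer lattice and the images of the spaces $F_j$. For $U\supseteq T$ we have
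\[
\dim\big((U/T)\cap((F_j+T)/T)\big)=\dim(U\cap F_j)-\dim(T\cap F_j),
\]
so the weight of $U/T$ is $w(U)-w(T)$. We may therefore assume that $w(U)<0$ for all $U\ne\{0\}$, and we must show that for large $X$ the only solution of (\ref{box}) is $v=0$.

If this is false, take a rational subspace $U$ of least dimension which contains non-zero solutions for arbitrarily large $X$. For each $j$ choose $\dim(U\cap F_j)-\dim(U\cap F_{j+1})$ linear forms with algebraic coefficients which vanish on $F_{j+1}$ and are independent on $U\cap F_j$. Together these forms are a basis of the dual of $U$. At a solution $v\in U$ their product is at most $cX^{w(U)}$ in absolute value, while $|v|\le CX^{\kappa J}$. If $\dim U=1$, this is impossible for large $X$. Otherwise, Theorem \ref{subspace} puts the solutions with large $X$ in finitely many proper rational subspaces of $U$, against the choice of $U$.
\end{proof}

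We shall apply this lemma in two families of representations. The facts on classical groups that we use are in \cite{GW}. Let $E=\R^p\times\R^p$, with the symplectic form
\[
\omega((y,y'),(z,z'))=y\cdot z'-z\cdot y'.
\]
A matrix $g\in GL_p$ acts on $E$ by $(y,y')\mapsto(gy,g^{-T}y')$, and this embeds $GL_p$ in $Sp_{2p}$. The norm of a group element will always be its operator norm on $E$. Wedge products are regarded as alternating tensors, normalized so that integer vectors give integer tensors.

\begin{definition}\label{config}
Let $p\ge2r$. Vectors $y_1,\dots,y_r,y'_1,\dots,y'_r$ in $\R^p$, or in $\C^p$, are a configuration of type I if $y_i\cdot y'_j=0$ for all $i,j$. In this case we put $G=GL_p$, $D=2rp$ and
\[
\pi=\big((y_1,0)\wedge\dots\wedge(y_r,0)\big)\otimes\big((0,y'_1)\wedge\dots\wedge(0,y'_r)\big).
\]
They are a configuration of type II if $y_i\cdot y'_j=y_j\cdot y'_i$ for all $i,j$. In this case we put $G=Sp_{2p}$, $D=rp$ and
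\[
\pi=(y_1,y'_1)\wedge\dots\wedge(y_r,y'_r).
\]
For each type, $V\subseteq E^{\otimes D}$ is the span of the tensors $\pi^{\otimes p}$ of all real configurations. For $1\le t\le p$, the subgroup $H\subseteq G$ is the copy of $GL_t$, respectively $Sp_{2t}$, which acts on the first $t$ coordinates of $y$ and of $y'$.
\end{definition}

\begin{lemma}\label{witt}
Let $m_1,\dots,m_r$ be independent vectors in $\C^k$, and let $m'_1,\dots,m'_r$ be independent too. Let $\tilde m_i,\tilde m'_i$ be a second such system, with $\tilde m_i\cdot\tilde m'_j=m_i\cdot m'_j$ for all $i,j$. Then there is $g\in GL_k(\C)$ with $gm_i=\tilde m_i$ and $g^{-T}m'_i=\tilde m'_i$ for all $i$.
\end{lemma}

\begin{proof}
The maps $Yv=(v\cdot m'_j)_j$ and $\tilde Yv=(v\cdot\tilde m'_j)_j$ are onto $\C^r$, and we need $\tilde Yg=Y$. On the span $S$ of the $m_i$ this holds if we set $gm_i=\tilde m_i$. Extend $g$ by an isomorphism from a complement of $S\cap\ker Y$ in $\ker Y$ to a complement of $gS\cap\ker\tilde Y$ in $\ker\tilde Y$. Finally, take a basis of a complement of $YS$ in $\C^r$, and send a preimage under $Y$ of each of its vectors to a preimage under $\tilde Y$.
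\end{proof}

By this lemma for type I, and by Witt's theorem for type II, the complex configurations with $\pi\ne0$ form a single orbit of $G(\C)$. One of them gives a highest weight vector. It follows that $V$ is a rational subspace, and that it is an absolutely irreducible representation of $G$, with highest weight
\[
(\underbrace{p,\dots,p}_{r},0,\dots,0,\underbrace{-p,\dots,-p}_{r})\quad\text{(type I)},\qquad
(\underbrace{p,\dots,p}_{r},0,\dots,0)\quad\text{(type II)}.
\]
The point of the following estimate is that it grows like $\sqrt r$, and not like $r$.

\begin{lemma}\label{weights}
Let $V_j$ be the sum of the irreducible $H$-submodules of $V$ whose highest weight $\mu$ satisfies $|\mu_1|+\dots+|\mu_t|=j$. Then $V=\bigoplus_{j\ge0}V_j$ is an orthogonal decomposition into rational subspaces, every $f\in H(\R)$ has norm at most $\|f\|^j$ on $V_j$, and
\[
\sum_j j\dim V_j\le5\sqrt{rt^3}\,\dim V.
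\]
\end{lemma}

\begin{proof}
The isotypic components are rational because $H$ is split over $\mathbb Q$, and orthogonal because $H$ is closed under transposition. By the Cartan decomposition it is enough to prove the norm estimate when $f$ is diagonal. In that case it holds because the weights of an irreducible module lie in the convex hull of the Weyl orbit of $\mu$, and so have $\ell^1$ norm at most $j$.

Define Casimir operators by means of the form $b(Y,Z)=\frac12\tr_E(YZ)$. On a module with highest weight $\mu$ the Casimir operator is the scalar $|\mu|^2+\mu\cdot\varrho$, where $\varrho$ is the sum of the positive roots. For $G$ we have $\varrho_i=p+1-2i$ in type I and $\varrho_i=2(p+1-i)$ in type II. Thus the Casimir operator of $G$ on $V$ is a scalar not larger than $4rp^2$.

The algebras $\mathfrak{sl}_p$ and $\mathfrak{sp}_{2p}$ are simple, so on them $\tr_V(YZ)=\Theta\,b(Y,Z)$ for some $\Theta\ge0$. They have dimension at least $p^2/2$, and in type I the centre of $\mathfrak{gl}_p$ acts trivially on $V$. Taking the trace of the Casimir operator of $G$ we obtain $\Theta\le8r\dim V$. The trace on $V$ of the Casimir operator of $H$ is $\Theta(t^2-t/p)$ in type I and $\Theta\,t(2t+1)$ in type II, hence at most $3t^2\Theta$. On the other hand, its eigenvalues on $V_j$ are at least $|\mu|^2\ge j^2/t$. Therefore
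\[
\sum_jj^2\dim V_j\le24\,rt^3\dim V,
\]
and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

Two facts of linear algebra are needed next. The first one says that vectors with small invariants can be made short by the group.

\begin{lemma}\label{balance}
Let $Y\ge1$, and let $z_i=(x_i,x'_i)\in\R^t\times\R^t$, $1\le i\le\rho$, have length at most $Y$.

\noindent(i) If $|x_i\cdot x'_j|\le1$ for all $i,j$, there is $f\in GL_t(\R)$ with $\|f\|\le cY^2$ and $|f^{-1}z_i|\le c$ for all $i$.

\noindent(ii) If $|\omega(z_i,z_j)|\le1$ for all $i,j$, the same holds with $f\in Sp_{2t}(\R)$.

\noindent Here $c$ depends only on $t$ and $\rho$.
\end{lemma}

\begin{proof}
(i) Let $f$ be the positive square root of $Y^{-2}I+\sum_ix_ix_i^T$. Its eigenvalues lie between $Y^{-1}$ and $cY$. We have $|f^{-1}x_i|\le1$ and
\[
|f^Tx'_j|^2=Y^{-2}|x'_j|^2+\sum_i(x_i\cdot x'_j)^2\le1+\rho.
\]

(ii) Consider the ellipsoid
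\[
\mathcal E=\Big\{Y^{-1}u+\sum_i\tau_iz_i:\ |u|^2+\sum_i\tau_i^2\le1\Big\}.
\]
It contains the $z_i$, it lies between the balls of radii $Y^{-1}$ and $cY$, and $|\omega|\le c$ on $\mathcal E\times\mathcal E$. By Williamson's normal form \cite{Williamson}, there are $f\in Sp_{2t}(\R)$ and $\sigma_1,\dots,\sigma_t>0$ such that
\[
f^{-1}\mathcal E=\Big\{(x,x'):\sum_k\sigma_k^{-2}(x_k^2+x_k'^2)\le1\Big\}.
\]
If $z$ is the image under $f$ of the end of the $k$-th semi-axis, then $\max_{z'\in\mathcal E}|\omega(z,z')|=\sigma_k^2$. This maximum is at most $c$, and it is at least $Y^{-1}|z|\ge Y^{-2}$. Hence $Y^{-1}\le\sigma_k\le c$, and both claims follow.
\end{proof}

\begin{lemma}\label{factor}
Let $B$ be a $\rho\times\rho$ integer matrix with entries bounded by $Y\ge1$.

\noindent(i) If $B$ has rank $s$, then $B_{ij}=u_i\cdot u'_j$, where $u_i,u'_i\in\Z^s$ have length at most $cY$. The $u_i$ span $\R^s$, and so do the $u'_i$.

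\noindent(ii) If $B$ is skew-symmetric of rank $2s$, then $B_{ij}=u_i\cdot u'_j-u_j\cdot u'_i$, where $u_i,u'_i\in\Z^s$ have length at most $cY^\sigma$. The pairs $(u_i,u'_i)$ span $\R^{2s}$.

\noindent Here $c$ depends only on $\rho$, and $\sigma$ only on $s$.
\end{lemma}

\begin{proof}
The statements on spanning are forced by the rank. Recall (see \cite{Cassels}) that every lattice has a reduced basis $b_1,b_2,\dots$, whose lengths are comparable with the successive minima and which satisfies $\sum|\tau_k||b_k|\le c\,|\sum\tau_kb_k|$. In a sublattice of $\Z^\rho$ we have $|b_k|\ge1$, so the coordinates of a vector $v$ in such a basis are at most $c|v|$. Applied to the lattice generated by the rows of $B$, this gives (i).

For (ii), the Frobenius normal form of an integral alternating form gives $B=U^TJU$, where $U$ is a $2s\times\rho$ integer matrix and $J$ is the standard symplectic matrix. The lattice generated by the rows of $U$ contains the rows of $B$, so its successive minima are at most $cY$. Passing to a reduced basis we get $B=U_1^TJ_1U_1$, where $U_1$ has entries at most $cY$, and $J_1$ is integral, skew-symmetric and unimodular. The bound on coordinates, used twice, shows that the entries of $U_1^TJ_1$, and then those of $J_1$, are at most $cY$.

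It remains to find a symplectic basis of $\Z^{2s}$ for $J_1$ whose size is bounded by a power of $Y$, since the inverse change of basis is then bounded in the same way. Let $v$ be the first coordinate vector. The first row of $J_1$ has greatest common divisor $1$, so there is an integer vector $v'$ with $|v'|\le cY$ and $v^TJ_1v'=1$. Then $\Z^{2s}$ is the direct sum of $\Z v+\Z v'$ and of its $J_1$-orthogonal complement. The latter is generated by the projections of the coordinate vectors, so it has a basis of size at most $cY^3$, and the form is unimodular on it. We conclude by induction on $s$.
\end{proof}

We come to the central step. It concerns only the approximation of the directions $\alpha$ and $\beta$ by integer vectors.

\begin{lemma}\label{key}
Let $d\ge1$ and $0<\delta<1$. There is an integer $\rho$, with $6d\le\rho\le c(d)\delta^{-8}$, for which the following holds. Let $L\ge2\rho$, let $(\alpha,\beta)$ be as in Definition \ref{generic}, and let $X$ be large enough. Assume that $m_1,\dots,m_\rho\in\Z^L$ are linearly independent, that $m'_1,\dots,m'_\rho\in\Z^L$ are linearly independent, and that
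\[
|m_i|,\ |m'_i|\le X,\qquad\dist(m_i,\R\alpha),\ \dist(m'_i,\R\beta)\le X^{-\delta/L}.
\]
If $B$ is the matrix with entries $m_i\cdot m'_j$, then $B-B^T$ has rank larger than $2d$.
\end{lemma}

\begin{proof}
Let $\sigma\ge1$ be an exponent which works in Lemma \ref{factor} for all $s\le d$, and put $\kappa=6\sigma$. Let $r(s)$ be the least integer larger than $(5\kappa/\delta)^2(s+1)^3$, and set
\[
s_0=2r(d)+6d,\qquad\rho=r(s_0)+s_0.
\]
Suppose that $B-B^T$ has rank at most $2d$. We distinguish two cases.

In case I the matrix $B$ has rank $s<s_0$. We put $r=r(s_0)$ and apply Lemma \ref{factor}(i) to $-B$. In case II the rank of $B$ is at least $s_0$. We put $r=r(d)$, call $2s$ the rank of $B^T-B$, and apply Lemma \ref{factor}(ii) to this matrix. In both cases we get vectors $u_i,u'_i\in\Z^s$ of length at most $cX^{2\sigma}$. Put
\[
p=s+L,\qquad t=s+1,\qquad y_i=(u_i,m_i),\qquad y'_i=(u'_i,m'_i).
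\]
By construction, for all $i,j\le\rho$,
\begin{equation}\label{relations}
y_i\cdot y'_j=0\quad\text{(case I)},\qquad y_i\cdot y'_j=y_j\cdot y'_i\quad\text{(case II)}.
\end{equation}
Let $G$, $H$ and $V$ be as in Definition \ref{config}, for the corresponding type and for these values of $p,r,t$. There are only finitely many possibilities for them, so the constants below, and the lower bound for $X$, can be taken independent of the vectors $m_i,m'_i$. We regard $GL_L$ as the subgroup of $GL_p$ which acts on the last $L$ coordinates.

\smallskip
{\it The exceptional subspace.} Let $\mathbf e_1,\dots,\mathbf e_L$ be the standard basis of $\R^L$, and let $g=g(\alpha,\beta)\in GL_L(\R)$ be the matrix with columns
\[
\alpha,\quad\beta_1\mathbf e_2-\beta_2\mathbf e_1,\quad\dots,\quad\beta_1\mathbf e_L-\beta_L\mathbf e_1.
\]
It sends $\mathbf e_1$ to $\alpha$ and $\mathbf e_1^\perp$ onto $\beta^\perp$, and it is invertible because $\alpha\cdot\beta\ne0$. Apply Lemma \ref{filtered} with
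\[
F_j=F_j(\alpha,\beta)=g\bigoplus_{i\ge j}V_i,\qquad\gamma=\delta r.
\]
By Lemma \ref{weights} and the choice of $r$,
\[
w(V)=\kappa\sum_jj\dim V_j-\delta r\dim V\le\big(5\kappa\sqrt{rt^3}-\delta r\big)\dim V<0=w(\{0\}).
\]
Hence the subspace $T$ is different from $V$.

We claim that $T$ is invariant under $GL_L$. After multiplication by $\det g$, the entries of the action of $g$ on $E$ are polynomials in $(\alpha,\beta)$ of degree at most $L+1$. So $F_j$ has a basis whose coordinates are rational polynomials of degree at most $D(L+1)$. For a rational subspace $U$, the number $\dim(U\cap F_j)$ is determined by the vanishing of minors of the matrix formed by this basis and by a rational basis of $U$. Since $p\le2L$ and $D\le2L^2$, these minors are rational polynomials of degree at most
\[
D(L+1)\dim V\le2L^2(L+1)(4L)^{2L^2}<\Delta.
\]
Therefore $\dim(U\cap F_j(\alpha,\beta))$ is the same at all generic points.

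Now let $g_0\in GL_L(\mathbb Q)$. The point $(g_0\alpha,g_0^{-T}\beta)$ is generic too. The matrix $g(g_0\alpha,g_0^{-T}\beta)^{-1}g_0\,g(\alpha,\beta)$ fixes $\mathbf e_1$ and preserves $\mathbf e_1^\perp$, so it commutes with $H$ and preserves every $V_i$. Thus $g_0F_j(\alpha,\beta)=F_j(g_0\alpha,g_0^{-T}\beta)$, and
\[
\dim(U\cap F_j(\alpha,\beta))=\dim(g_0U\cap F_j(g_0\alpha,g_0^{-T}\beta))=\dim(g_0U\cap F_j(\alpha,\beta)).
\]
It follows that $w(g_0U)=w(U)$ for all $U$, and hence $g_0T=T$. By Zariski density the complexification $T_\C$ is invariant under $GL_L(\C)$.

\smallskip
{\it Points of $T$.} Put $\lambda=X^{-\delta/L}$. Since $g^{-1}\alpha=\mathbf e_1$ and $g^T\beta=(\alpha\cdot\beta)\mathbf e_1$, in each half of $g^{-1}(y_i,y'_i)$ all the coordinates after the first $t$ are $O(\lambda)$. The action of $g$ preserves (\ref{relations}). So the vectors formed by the first $t$ coordinates of each half satisfy (\ref{relations}) up to an error $O(\lambda^2)$. Divide them by $c\lambda$ and apply Lemma \ref{balance} with $Y=cX^{3\sigma}$. This gives $f\in H(\R)$ with
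\[
\|f\|\le cX^\kappa,\qquad|f^{-1}g^{-1}(y_i,y'_i)|\le c\lambda\quad(1\le i\le\rho).
\]

For $\xi\in\C^\rho$ let $y(\xi)$ be the linear combination of $y_1,\dots,y_\rho$ with coefficients $\xi$, and define $y'(\xi)$, $u(\xi)$, $u'(\xi)$, $m(\xi)$, $m'(\xi)$ in the same way. Take $\xi_1,\dots,\xi_r,\xi'_1,\dots,\xi'_r\in\C^\rho$, with $\xi'_i=\xi_i$ in case II. By (\ref{relations}) the vectors $y(\xi_i),y'(\xi'_i)$ are a configuration. Its tensor $v=\pi^{\otimes p}$ is a polynomial of degree at most $p$ in each coordinate of the $\xi_i,\xi'_i$.

When all these coordinates are in $\{0,\dots,p\}$, the tensor $v$ is an integer point of $V$, and $v=gfv_0$ with $v_0\in V$ and
\[
|v_0|\le c\lambda^D\le c\lambda^{rL}=cX^{-\delta r}.
\]
By Lemma \ref{weights}, the component of $fv_0$ in $V_j$ has length at most $cX^{\kappa j-\delta r}$. So (\ref{box}) holds, and $v\in T$ if $X$ is large. By polynomial interpolation, $v\in T_\C$ for all complex $\xi_i,\xi'_i$.

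\smallskip
{\it The contradiction.} Let $(\tilde u_i,\tilde m_i),(\tilde u'_i,\tilde m'_i)$, $1\le i\le r$, be any complex configuration of the type under consideration in which the $\tilde m_i$ are independent and the $\tilde m'_i$ are independent. We show that one can choose independent $\xi_i$ and independent $\xi'_i$ so that
\begin{equation}\label{target}
u(\xi_i)=\tilde u_i,\qquad u'(\xi'_i)=\tilde u'_i,\qquad\xi_i^TB\xi'_j=\tilde m_i\cdot\tilde m'_j.
\end{equation}

In case I the maps $u$ and $u'$ are onto $\C^s$, and their kernels have dimension $\rho-s\ge r$. So the first two conditions can be met with independent vectors. The third one follows from them, because both its sides equal $-\tilde u_i\cdot\tilde u'_j$.

In case II the first two conditions imply, in the same way, the skew-symmetric part of the third. We must also prescribe the values $S(\xi_i,\xi_j)$, where $S$ is the symmetric form with matrix $B+B^T$. This form has rank at least $s_0-2d=2r+4d$. The map $(u,u')$ is onto $\C^{2s}$, and its kernel has codimension at most $2d$, so the restriction of $S$ to the kernel has rank at least $2r$. The kernel therefore contains vectors $\zeta_1,\dots,\zeta_r,\zeta'_1,\dots,\zeta'_r$ such that $S(\zeta_i,\zeta'_i)=1$ for all $i$, while all the other products vanish. Choose $\xi_i^0$ with $(u,u')(\xi^0_i)=(\tilde u_i,\tilde u'_i)$. After subtracting combinations of the $\zeta_j,\zeta'_j$, we may assume that $\xi^0_i$ is $S$-orthogonal to all of them. Put
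\[
\xi_i=\xi_i^0+\zeta_i+\sum_j\tau_{ij}\zeta'_j.
\]
Then $S(\xi_i,\xi_j)=S(\xi^0_i,\xi^0_j)+\tau_{ij}+\tau_{ji}$, which can be made equal to any symmetric matrix. The $\xi_i$ are independent, because $(S(\xi_i,\zeta'_j))$ is the identity matrix. This proves (\ref{target}).

The vectors $m(\xi_i)$ are independent, and so are the $m'(\xi'_i)$. By (\ref{target}) and Lemma \ref{witt}, an element of $GL_L(\C)$ takes the configuration $y(\xi_i),y'(\xi'_i)$ to the given one. Hence the tensor of the given configuration belongs to $T_\C$. Since $L\ge2r$, the configurations we have considered are a non-empty Zariski open subset of the orbit $\{\pi\ne0\}$, which is irreducible. So their tensors span $V_\C$. This gives $T=V$, a contradiction.
\end{proof}

From now on $d$, $\delta$ and $\rho$ are as in Lemma \ref{key}, and $L\ge2\rho/\delta$. We fix a proper progression $A$, with $a,q,Q,M_i,R$ as in Theorem \ref{main}, a real polynomial $P$ of degree at most $2$ with Hessian matrix $P''$, and an integer $\ell$ with $1\le\ell\le R$. Constants depend only on $d,\delta,\alpha,\beta$. The theorem is trivial for bounded $R$, so we assume that $R$ is large.

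For $z=(h,m,m',k)\in\Z^d\times\Z^L\times\Z^L\times\Z^d$ put
\begin{equation}\label{theta}
\nu=q\cdot h,\qquad\theta=P''h+(\ell\beta\cdot m+\ell\nu\,\alpha\cdot\beta-\alpha\cdot m')\,q,
\end{equation}
and define an injective linear map into $\R^{2d+2L}$ by
\[
\Phi z=\Big((h_i/M_i)_{i\le d},\ \ m-\nu\alpha,\ \ m'-\ell\nu\beta,\ \ (M_i(k_i-\theta_i))_{i\le d}\Big).
\]
The last two lemmas count the points $\Phi z$ and relate them to exponential sums.

\begin{lemma}\label{count}
Every unit cube with sides parallel to the axes contains at most $cR^{27\delta}$ points $\Phi z$.
\end{lemma}

\begin{proof}
Put $X=R^3$ and $\lambda=X^{-2\delta/L}$, and let $Z$ be the set of integer vectors $z$ with $|\Phi z|_\infty\le\lambda$. By taking differences, a cube of side $\lambda$ contains at most $|Z|$ points $\Phi z$. A unit cube is covered by $c\lambda^{-2d-2L}\le cX^{8\delta}$ such cubes. It is therefore enough to show that $|Z|\le cX^\delta$.

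If $|\Phi z|_\infty<1$, then $|h_i|<M_i$ for all $i$. So $|\nu|<R$ and, since $A$ is proper, $\nu=0$ only when $h=0$. If moreover $m=0$ or $m'=0$, then $\nu=0$, because $\alpha_1,\beta_1\ge1$, and it follows that $z=0$. Consequently both $z\mapsto m$ and $z\mapsto m'$ are injective on $Z$. Also, $|m|,|m'|\le cR^2$ on $Z$.

Write $y=m-\nu\alpha$ and $y'=m'-\ell\nu\beta$, so that
\[
\theta=P''h+(\ell\beta\cdot y-\alpha\cdot y'+\ell\nu\,\alpha\cdot\beta)\,q.
\]
For two integer vectors $z$ and $\tilde z$, the symmetry of $P''$ gives
\[
h\cdot\tilde\theta-\tilde h\cdot\theta=\nu(\ell\beta\cdot\tilde y-\alpha\cdot\tilde y')-\tilde\nu(\ell\beta\cdot y-\alpha\cdot y').
\]
Expanding $m\cdot\tilde m'-\tilde m\cdot m'$ we find the same expression with the opposite sign, plus $y\cdot\tilde y'-\tilde y\cdot y'$. Hence
\[
h\cdot\tilde k-\tilde h\cdot k+m\cdot\tilde m'-\tilde m\cdot m'
=h\cdot(\tilde k-\tilde\theta)-\tilde h\cdot(k-\theta)+y\cdot\tilde y'-\tilde y\cdot y'.
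\]
The left hand side is an integer. For $z,\tilde z\in Z$ the right hand side has absolute value at most $2(d+L)\lambda^2<1$. Thus
\begin{equation}\label{isotropy}
m\cdot\tilde m'-\tilde m\cdot m'=\tilde h\cdot k-h\cdot\tilde k
\end{equation}
for all $z,\tilde z$ in the linear span of $Z$.

Suppose that $Z$ contains $z_1,\dots,z_\rho$ with independent components $m$, and also $\tilde z_1,\dots,\tilde z_\rho$ with independent components $m'$. Consider the vectors $z_i+\tau\tilde z_i$. The wedge product of their components $m$ and that of their components $m'$ are non-zero polynomials in $\tau$ of degree at most $\rho$. So both are non-zero for some $\tau\in\{0,\dots,2\rho\}$. For this $\tau$ the components have length at most $cR^2\le X$, and they are within $c\lambda\le X^{-\delta/L}$ of $\R\alpha$ and of $\R\beta$ respectively. By (\ref{isotropy}) the associated matrix $B-B^T$ has rank at most $2d$. This contradicts Lemma \ref{key}.

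Therefore either the components $m$ or the components $m'$ of the elements of $Z$ span a space of dimension smaller than $\rho$. In the first case project the vectors $m$ orthogonally onto $\alpha^\perp$. The projections lie in a bounded part of a space of dimension smaller than $\rho$, and by (\ref{simult}) their mutual distances are at least $cX^{-2/L}$. Hence $|Z|\le cX^{2\rho/L}\le cX^\delta$. In the second case use $m'$ and $\beta$.
\end{proof}

\begin{lemma}\label{weyl}
Under the above assumptions,
\[
\left|\sum_{x\in Q}e\big(\ell\phi(a+q\cdot x)+P(x)\big)\right|\le c\,|A|^{1/2}R^{14\delta}.
\]
\end{lemma}

\begin{proof}
Call $S$ the sum. With $n=a+q\cdot x$ and $\nu=q\cdot h$,
\[
|S|^2=\sum_{|h_i|<M_i}\ \sum_{x\in Q\cap(Q-h)}e\big(\ell(\phi(n+\nu)-\phi(n))+P(x+h)-P(x)\big).
\]
Fix $h$, and split the inner sum according to the vector $m=\lfloor(n+\nu)\alpha\rfloor-\lfloor n\alpha\rfloor$, where integer and fractional parts are taken in each coordinate. We have $|m-\nu\alpha|_\infty<1$. A given $m$ occurs exactly when $\{n\alpha_i\}\in I_i$ for all $i$, where the intervals $I_i\subseteq[0,1)$ depend only on $h$ and $m$. In that case
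\[
\phi(n+\nu)-\phi(n)=n(\beta\cdot m+\nu\,\alpha\cdot\beta)-\nu\,\beta\cdot\{n\alpha\}+\nu\,\beta\cdot m.
\]

By Roth's theorem on algebraic numbers, the points $n\alpha_i+j$, with $n\in A$ and $j\in\Z$, are at mutual distance at least $\eta=cR^{-2}$. Let $\tau_i$ be the function on $\R$ which equals $1$ on the convex hull of those of them that lie in $I_i$, and which decreases linearly to $0$ within distance $\eta$ on each side. If there are no such points, let $\tau_i=0$. Then $\tau_i$ agrees with the indicator function of $I_i$ at all the points $n\alpha_i+j$, and
\[
|\widehat\tau_i(t)|\le c\,\psi(t),\qquad\psi(t)=\min\left(1,\frac1{|t|},\frac1{\eta t^2}\right).
\]
For $n\in A$ the Poisson summation formula gives
\[
\mathbf 1_{I_i}(\{n\alpha_i\})\,e(-\ell\nu\beta_i\{n\alpha_i\})=\sum_{m'_i\in\Z}\widehat\tau_i(\ell\nu\beta_i-m'_i)\,e(-m'_in\alpha_i).
\]
Insert these expansions. For fixed $h,m,m'$, the phase is $\theta\cdot x$ plus a term independent of $x$, with $\theta$ as in (\ref{theta}). Let $k$ be an integer vector nearest to $\theta$. The set $Q\cap(Q-h)$ is a box, so the sum of $e(\theta\cdot x)$ over it is a product of geometric sums. Therefore
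\[
|S|^2\le c\,|A|\sum_z\ \prod_{i=1}^L\psi(m'_i-\ell\nu\beta_i)\prod_{i=1}^d\min\left(1,\frac1{M_i|k_i-\theta_i|}\right).
\]
Here $z=(h,m,m',k)$ runs over the integer vectors with $|h_i|<M_i$, $|m-\nu\alpha|_\infty<1$ and $M_i|k_i-\theta_i|\le R$.

The summand is a function of $\Phi z$. The sum of its suprema over the unit cubes with integer vertices which meet the region just described is at most $c(\log R)^{L+d}$. By Lemma \ref{count},
\[
|S|^2\le c\,|A|\,R^{27\delta}(\log R)^{L+d}\le c\,|A|\,R^{28\delta}.\qedhere
\]
\end{proof}

It only remains to pass from the exponentials $e(\ell\phi)$ to the signs $\chi$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=\varepsilon/15$. The condition $L\ge2\rho/\delta$ holds when $L\ge c_d\,\varepsilon^{-9}$, for a suitable $c_d$. We have $\chi(n)=\sigma(\phi(n))$, where $\sigma$ is the function of period $1$ equal to $1$ on $[0,1/2)$ and to $-1$ on $[1/2,1)$. By Selberg's construction (see \cite[Chapter 1]{Montgomery}), there are trigonometric polynomials $\sigma^-\le\sigma\le\sigma^+$ of degree at most $R$ with
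\[
|\widehat{\sigma^\pm}(0)|\le\frac cR,\qquad|\widehat{\sigma^\pm}(\ell)|\le\frac c{|\ell|}\quad(\ell\ne0).
\]
Writing again $n=a+q\cdot x$, we obtain
\[
\left|\sum_{x\in Q}\chi(n)e(P(x))\right|\le\left|\sum_{x\in Q}\sigma^+(\phi(n))e(P(x))\right|+\sum_{x\in Q}(\sigma^+-\sigma^-)(\phi(n)).
\]
Expand $\sigma^\pm$ in Fourier series. The constant terms contribute at most $c|A|/R\le c$. To the other terms we apply Lemma \ref{weyl} with the polynomials $P$, $-P$ and $0$, taking complex conjugates when $\ell<0$. The total is at most
\[
c+c\sum_{\ell=1}^R\frac1\ell\,|A|^{1/2}R^{14\delta}\le c\,|A|^{1/2}R^{\varepsilon}.\qedhere
\]
\end{proof}

\end{document}
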